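\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\tKG}{\widetilde{\mathrm{KG}}}
\newcommand{\ecd}{\mathrm{ecd}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{A short proof of the equitable colorability defect bound for Kneser-type hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be a family of subsets of $[n]$, each with more than $s$ elements, and let $\cP$ be a partition of $[n]$ into parts of size at most $r$. Azarpendar and Jafari proved that two $r$-uniform Kneser-type hypergraphs built from $\cF$, $\cP$ and $s$ have chromatic number at least $\ecd^r(\cF,\lfloor s/2\rfloor)/(r-1)$, one of them always and the other under a goodness assumption. Here $\ecd^r$ is the equitable $r$-colorability defect. We give a short proof of both results. Adding one color and one part reduces them to the case of pairwise disjoint $k$-sets. We prove that case from the simplest form of the $\Zp$-Tucker lemma, by summing a monotone weight. The same proof allows $\cP$ to be replaced by any matroid whose ground set is a union of $r$ independent sets.
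\end{abstract}

\section{Introduction}

Fix integers $n\ge 1$, $r\ge 2$ and $s\ge 0$, a family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ with $|F|>s$ for all $F\in\cF$, and a partition $\cP$ of $[n]$ whose parts have at most $r$ elements. A set is \emph{$\cP$-admissible}, or just admissible, if it has at most one element in each part. The vertices of the hypergraph $\KG^r(\cF,\cP,s)$ are the admissible members of $\cF$, and $r$ vertices form an edge when any two of them share at most $s$ elements. The chromatic number $\chi$ is the least number of colors in a vertex coloring with no monochromatic edge.

For an integer $q\ge 0$, write $F\subseteq_q X$ if $|F\setminus X|\le q$. The \emph{equitable $r$-colorability defect} $\ecd^r(\cF,q)$ is the least value of $n-|X_1\cup\dots\cup X_r|$ over all pairwise disjoint, possibly empty, sets $X_1,\dots,X_r\subseteq[n]$ whose sizes differ by at most one, and for which no $F\in\cF$ and no $i$ satisfy $F\subseteq_q X_i$. For $q\le s$ we may take every $X_i$ to be empty, so $\ecd^r(\cF,q)\le n$.

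When $s=0$ and the parts are singletons, Alon, Frankl and Lov\'asz \cite{AFL} found the chromatic number for the family of all $k$-sets. K\v r\'\i\v z \cite{Kr} gave a lower bound for every family, and Abyazi Sani and Alishahi \cite{AA} strengthened it to $\ecd^r(\cF,0)/(r-1)$. The partition condition comes from Alishahi and Hajiabolhassan \cite{AH}. Azarpendar and Jafari \cite{AJ2} treated all $\cP$ and $s$ by means of the following two definitions.

\begin{definition}
The vertices of the hypergraph $\tKG^r(\cF,\cP,s)$ are the sets $F\in\cF$ with
$$\sum_{P\in\cP}\max\{|F\cap P|-1,0\}\le\lfloor s/2\rfloor .$$
Again, $r$ vertices form an edge when any two of them share at most $s$ elements.
\end{definition}

\begin{definition}
The pair $(\cF,\cP)$ is \emph{$q$-good} if, whenever $X$ is admissible and $F\subseteq_q X$ for some $F\in\cF$, the set $F$ can be chosen to be admissible.
\end{definition}

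Their main results, which we prove again here, are as follows.

\begin{theorem}[{\cite[Theorem 1.4]{AJ2}}]\label{main}
For all $\cF$, $\cP$, $r$ and $s$ as above,
$$\chi(\tKG^r(\cF,\cP,s))\ge\left\lceil\frac{\ecd^r(\cF,\lfloor s/2\rfloor)}{r-1}\right\rceil .$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{AJ2}}]\label{good}
If in addition $(\cF,\cP)$ is $\lfloor s/2\rfloor$-good, then
$$\chi(\KG^r(\cF,\cP,s))\ge\left\lceil\frac{\ecd^r(\cF,\lfloor s/2\rfloor)}{r-1}\right\rceil .$$
\end{theorem}

We deduce both from their special case in which $s=0$ and $\cF$ consists of all $k$-sets. This case was conjectured by Aslam, Chen, Coldren, Frick and Setiabrata \cite{ACCFS}, and first proved in full in \cite{AJ1}. We state it as follows, and we include a complete proof.

\begin{theorem}\label{ksets}
Let $r\ge 2$ and $k,t\ge 1$ be integers, and let $\cP$ be a partition of a finite set $V$ into parts of size at most $r$. If
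$$|V|>r(k-1)+(r-1)t,$$
then every coloring of the admissible $k$-subsets of $V$ with $t$ colors gives the same color to $r$ pairwise disjoint sets.
\end{theorem}

The proof in \cite{AJ2} carries $\cF$, $s$ and equitability through both an induction on $r$ and a $\Zp$-Tucker labeling. The induction needs two auxiliary families and a rebalancing of partitions. The labeling needs an ordering of all subsets, a maximal admissible subface, and a sign defined in four cases. Our main observation, Lemma \ref{extra}, is that one extra color and one extra part remove $\cF$, $s$ and equitability at the outset. What remains of the induction is a few lines, and the labeling in Section \ref{prime} is the sum of a monotone weight together with a sign defined in two cases. The only result quoted in the proofs of the three theorems is the $\Zp$-Tucker lemma, in a weaker form than the one used in \cite{AJ2}. Sections \ref{matroids} and \ref{examples} give an extension to matroids and are not needed for these proofs.

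\begin{remark}
Several ingredients are not new. Lemma \ref{product} is the product argument of \cite{AFL}, in the form given for partitions in \cite[Lemma 3.2]{ACCFS}. Labeling small faces by size and large faces by color follows Ziegler \cite{Z} and Meunier \cite{M}, and choosing signs orbit by orbit is standard; see for instance \cite{HM}. Section \ref{prime} is a simplification of the proof in \cite{AJ1}, from which we keep two ideas: counting the parts that a set meets, and noting that $p$ disjoint sets which all meet a part must cover it. We have not found Lemma \ref{extra} in the literature. It is similar in spirit to the constraint method of \cite{BFZ}, and dummy points are used in \cite{ACCFS} as well.
\end{remark}

\begin{remark}
Shaebani \cite{Sh} showed that $\lfloor s/2\rfloor$ cannot be replaced by $s$ in these bounds. In the absence of partitions and equitability, Haviv \cite{H} derived K\v r\'\i\v z's theorem from consensus division, and Alipour, Jafari and Shaebani \cite{AJS} proved a bound for prime $r$ in terms of a different defect.
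\end{remark}

\section{Reduction of Theorem \ref{main} and Theorem \ref{good}}

We first reduce the two theorems to Theorem \ref{ksets}, and then reduce that theorem to prime values of $r$.

\begin{lemma}\label{extra}
Theorem \ref{ksets} implies Theorem \ref{main} and Theorem \ref{good}.
\end{lemma}

\begin{proof}
Let $H$ be the hypergraph in either theorem and put $q=\lfloor s/2\rfloor$. We use the following property.
\begin{itemize}
\item[$(*)$] If $X\subseteq[n]$ is admissible and $F\subseteq_q X$ for some $F\in\cF$, then $F$ can be chosen to be a vertex of $H$.
\end{itemize}
For Theorem \ref{good} this is the hypothesis. For Theorem \ref{main}, $F$ itself is a vertex, since $\sum_{P}\max\{|F\cap P|-1,0\}\le|F\setminus X|\le q$.

Suppose that $H$ has a proper coloring with colors $1,\dots,t$, where $t\ge0$ and $(r-1)t<\ecd^r(\cF,q)\le n$. Write
$$n-(r-1)t=rk-d,\qquad k\ge 1,\quad 0\le d<r.$$
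Add a set $D$ of $d$ new points to $[n]$, and make it a new part if $d>0$. The resulting set $V$ has
$$|V|=rk+(r-1)t>r(k-1)+(r-1)(t+1).$$
Color each admissible $k$-set $A\subseteq V$ as follows. If $H$ has a vertex $F\subseteq_q A$, choose one and give its color to $A$. Otherwise give $A$ the extra color $0$. By Theorem \ref{ksets} with $t+1$ colors, there are pairwise disjoint admissible $k$-sets $A_1,\dots,A_r$ of the same color.

If this color is not $0$, let $F_i\subseteq_q A_i$ be the chosen vertices. For $i\ne j$,
$$|F_i\cap F_j|\le|F_i\setminus A_i|+|F_j\setminus A_j|\le 2q\le s.$$
The $F_i$ are distinct because $|F_i|>s$. So they form a monochromatic edge of $H$, a contradiction.

If the color is $0$, put $X_i=A_i\setminus D$. By $(*)$, no $F\in\cF$ satisfies $F\subseteq_q X_i$. Each $X_i$ has $k-1$ or $k$ elements, since $A_i$ is admissible, and together they have at least $rk-d=n-(r-1)t$ elements. Hence $\ecd^r(\cF,q)\le(r-1)t$, again a contradiction.
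\end{proof}

\begin{lemma}\label{product}
If Theorem \ref{ksets} holds for $r=a$ and for $r=b$, then it holds for $r=ab$.
\end{lemma}

\begin{proof}
Take $V$, $\cP$, $k$, $t$ and a coloring as in the theorem for $r=ab$. Cut each part of $\cP$ into at most $b$ pieces of size at most $a$, and call the resulting partition $\cP'$. Put $K=b(k-1)+(b-1)t+1$.

A $\cP'$-admissible $K$-set $X$ has at most $b$ elements in each part of $\cP$. By the case $r=b$, it contains $b$ pairwise disjoint $\cP$-admissible $k$-sets of one color. Give this color to $X$. Since
$$a(K-1)+(a-1)t=ab(k-1)+(ab-1)t<|V|,$$
the case $r=a$ yields $a$ pairwise disjoint such sets $X$ of one color. Together they contain the required $ab$ sets.
\end{proof}

\section{Proof of Theorem \ref{ksets}}\label{prime}

By Lemma \ref{product} we may assume that $r=p$ is prime. The additive group $\Zp$ acts on tuples $x=(x_i)_{i\in\Zp}$ by the shifts $(g\cdot x)_i=x_{i-g}$. Let $L(V)$ be the set of tuples $A=(A_i)_{i\in\Zp}$ of pairwise disjoint subsets of $V$, not all empty. Write $A\le B$ if $A_i\subseteq B_i$ for every $i$.

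We quote the following form of the Borsuk--Ulam theorem for $\Zp$. It is the case $\alpha=m$ of \cite[Lemma 1]{M}. Equivalently, it is Dold's theorem \cite{D} that the barycentric subdivision of the join $\Zp^{*|V|}$ has no equivariant simplicial map to $\Zp^{*m}$ when $m<|V|$.

\begin{lemma}[$\Zp$-Tucker lemma]\label{tucker}
Let $m\ge1$, and let $\lambda_1:L(V)\to\Zp$ and $\lambda_2:L(V)\to[m]$ satisfy the following conditions.
\begin{enumerate}
\item $\lambda_1(g\cdot A)=g+\lambda_1(A)$ and $\lambda_2(g\cdot A)=\lambda_2(A)$ for all $g\in\Zp$ and $A\in L(V)$.
\item If $A\le B$ and $\lambda_2(A)=\lambda_2(B)$, then $\lambda_1(A)=\lambda_1(B)$.
\end{enumerate}
Then $|V|\le m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ksets} for $r=p$]
Suppose that no $p$ pairwise disjoint admissible $k$-sets have the same color. We define a \emph{profile} $\sigma(X)$ and a \emph{weight} $w(X)$ for each $X\subseteq V$, treating parts and colors as distinct objects.

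\smallskip
\noindent\textbf{Case 1:} $X$ meets fewer than $k$ parts. Let $\sigma(X)$ be the set of these parts, and put $w(X)=|\sigma(X)|$.

\smallskip
\noindent\textbf{Case 2:} $X$ meets at least $k$ parts. Let $\sigma(X)$ be the non-empty set of colors of the admissible $k$-subsets of $X$, and put $w(X)=k-1+|\sigma(X)|$.

\smallskip
\noindent Then
\begin{equation}\label{mono}
X\subseteq Y\ \Longrightarrow\ w(X)\le w(Y),\ \text{with equality only if }\sigma(X)=\sigma(Y).
\end{equation}
Indeed, $\sigma(X)\subseteq\sigma(Y)$ if both sets fall in the same case, and $w(X)<k\le w(Y)$ otherwise.

For $A\in L(V)$ put $\sigma(A)=(\sigma(A_i))_{i\in\Zp}$ and
$$\lambda_2(A)=\sum_{i\in\Zp}w(A_i).$$
Non-empty sets have positive weight, and by assumption each color lies in at most $p-1$ of the profiles $\sigma(A_i)$. Thus $1\le\lambda_2(A)\le m$, where $m=p(k-1)+(p-1)t$.

Since $p$ is prime, a non-constant tuple has $p$ distinct shifts. Choosing one tuple in each orbit, we can therefore give every non-constant tuple $x$ of profiles, or of subsets of $V$, a sign $\varepsilon(x)\in\Zp$ with $\varepsilon(g\cdot x)=g+\varepsilon(x)$. No $A\in L(V)$ is constant, so we may put
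$$\lambda_1(A)=\begin{cases}\varepsilon(\sigma(A))&\text{if $\sigma(A)$ is not constant,}\\ \varepsilon(A)&\text{if $\sigma(A)$ is constant.}\end{cases}$$
The first condition of Lemma \ref{tucker} holds because $\sigma(g\cdot A)=g\cdot\sigma(A)$.

For the second, let $A\le B$ and $\lambda_2(A)=\lambda_2(B)$. By \eqref{mono}, $\sigma(A)=\sigma(B)$. If this tuple is not constant, we are done. If it is constant, its common entry is a set of parts, since no color lies in all $p$ profiles. Each of these parts has at most $p$ elements and meets all $p$ disjoint sets $A_i$, so it is covered by them. The sets $B_i$ meet no other part. Hence $\bigcup_iB_i=\bigcup_iA_i$, which forces $A=B$ and so $\lambda_1(A)=\lambda_1(B)$.

Lemma \ref{tucker} now gives $|V|\le p(k-1)+(p-1)t$, contrary to the hypothesis.
\end{proof}

This completes the proof of Theorem \ref{ksets}, and hence of Theorems \ref{main} and \ref{good}.

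\section{A generalization of the theorem of Azarpendar and Jafari}\label{matroids}

The admissible sets are the independent sets of a partition matroid, and in that matroid $\sum_P\max\{|F\cap P|-1,0\}=|F|-\rk(F)$. For any matroid $M$ on $[n]$, let $\tKG^r(\cF,M,s)$ have as vertices the sets $F\in\cF$ with $|F|-\rk(F)\le\lfloor s/2\rfloor$, with edges defined as before.

\begin{theorem}\label{mat}
If $[n]$ is a union of $r$ independent sets of $M$, then
$$\chi(\tKG^r(\cF,M,s))\ge\left\lceil\frac{\ecd^r(\cF,\lfloor s/2\rfloor)}{r-1}\right\rceil .$$
\end{theorem}

\begin{proof}
In Theorem \ref{ksets} and the three proofs above, read ``admissible'' as ``independent'', and replace the bound on the parts by the assumption that the ground set is a union of $r$ independent sets. The following changes are needed.

In Lemma \ref{extra}, property $(*)$ holds because $|F|-\rk(F)\le|F\setminus X|$ for independent $X$. In place of adding a part, take the direct sum of $M$ with the uniform matroid of rank one on $D$. Since $d<r$, the set $V$ is still a union of $r$ independent sets.

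In Lemma \ref{product}, replace $\cP'$ by the matroid $M'$ whose independent sets are the unions of $b$ independent sets of $M$. It is a matroid by the matroid union theorem \cite{O}. The set $V$ is a union of $a$ independent sets of $M'$, so the case $r=a$ applies to $M'$. The case $r=b$ applies to the restriction of $M$ to any independent set of $M'$.

In Section \ref{prime}, Case 1 becomes $\rk(X)<k$, with $\sigma(X)$ the closure of $X$ and $w(X)=\rk(X)$. Case 2 becomes $\rk(X)\ge k$, with the same definitions as before. Non-empty sets have positive weight because $M$ has no loops. Property \eqref{mono} holds because nested sets of equal rank have the same closure. Finally, suppose that $A\le B$ and all the sets $A_i$ and $B_i$ have the same closure $Z$. As $Z$ is a union of $p$ independent sets, $|Z|\le p\,\rk(Z)\le\sum_i|A_i|$. So the $A_i$ cover $Z$, and again $A=B$.
\end{proof}

\section{Examples}\label{examples}

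Let $M$ be as in Theorem \ref{mat}, let $n\ge rk$ and $s=0$, and let $\cF$ consist of all $k$-subsets of $[n]$. Then $\ecd^r(\cF,0)=n-r(k-1)$, and the vertices of $\tKG^r(\cF,M,0)$ are the independent $k$-sets. Its chromatic number is exactly
$$\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil,$$
since this many colors suffice even for the Kneser hypergraph of all $k$-sets \cite{AFL}. Kneser graphs formed by the bases of a matroid are studied in \cite{LMR}.

For instance, the edge set of a simple planar graph is a union of three forests \cite{NW}. If the graph has $n\ge3k$ edges, it therefore takes exactly $\lceil (n-3k+3)/2\rceil$ colors to color its $k$-edge forests so that no three pairwise edge-disjoint ones have the same color.

\end{document}
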